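# Loop ensemble convergence from single interface convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the loops of the $O(n)$ model on the hexagonal lattice converge to nested $\mathrm{CLE}_\kappa$ whenever its chordal interface converges to $\mathrm{SLE}_\kappa$ uniformly over domains. This holds for all positive loop and edge weights and throughout the range $8/3<\kappa<8$. Every macroscopic loop converges as a curve.

Earlier passages from SLE to CLE are specific to particular models and draw on crossing estimates or auxiliary representations. We use only the domain Markov property and finite energy. For $\kappa\le4$ it is enough that the chordal driving functions converge.

## 1. Introduction

The loop $O(n)$ model is a random collection of disjoint cycles of the hexagonal lattice, with weight $n$ for each cycle and $x$ for each edge. Following Nienhuis [19], it is expected to be conformally invariant in the scaling limit when $0<n\le2$ and $x\ge(2+\sqrt{2-n})^{-1/2}$. This prediction has two standard forms. The first says that a path forced between two boundary points converges to chordal $\mathrm{SLE}_\kappa$, where $n=-2\cos(4\pi/\kappa)$ [10, 27]. The second, due to Sheffield [24], says that the collection of all loops converges to the conformal loop ensemble $\mathrm{CLE}_\kappa$.

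Martingale observables address the first form, and the second has required separate arguments. Camia and Newman [7] treated percolation, and Kemppainen and Smirnov [13] the FK Ising model. Both proofs use crossing estimates and the fact that the limiting loops touch the boundary. Ising spin loops do not touch the boundary, and Benoist and Hongler [4] reached them through the coupling with the FK model. They asked for a direct argument that avoids the auxiliary model and could serve as a template for other models. Recent results on critical random-cluster models [3, 20] enlarge the list of known limits, but again concern a specific family. Crossing estimates for the loop $O(n)$ model rest on positive association for $n\ge1$ (see, e.g., [8]), and we know of no substitute for $n<1$.

We supply such a template by showing that the first form of the prediction implies the second.

**Theorem 1.1.** *Fix $n,x>0$ and $\kappa\in(8/3,8)$. Suppose that the interface of the loop $O(n)$ model converges to $\mathrm{SLE}_\kappa$ uniformly over domains (Definition 1.2). Let $\Omega_j$ be lattice domains, with mesh tending to zero, whose boundary curves converge uniformly to that of a Jordan domain $D$. Then the loop configurations in $\Omega_j$ converge in law, as collections of curves, to nested $\mathrm{CLE}_\kappa$ in $D$.*

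Nothing is assumed about the loops. Their tightness, and even the existence of macroscopic loops, are conclusions. This distinguishes the theorem from the characterizations of CLE in [24, 26], which start from a conformally invariant loop ensemble. The theorem is an implication: we do not verify its hypothesis for any new pair $(n,x)$, nor derive $\kappa$ from $n$ (see [18] for the latter question).

The rest of this section contains definitions, the general statement and an outline. Section 2 collects known facts. Section 3 derives a priori estimates from interface convergence, and Section 4 shows that small loops carry negligible capacity. Section 5 couples the model with CLE as seen from finitely many points. Section 6 deduces uniform convergence.

### 1.1. The loop $O(n)$ model

Consider the hexagonal lattice with edge length $\delta$. A *lattice domain* is a bounded simply connected domain $\Omega$ whose boundary is a union of edges; slits are allowed. A configuration $\omega$ is a set of disjoint lattice cycles contained in $\Omega$, and
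$$\mathbb P_\Omega(\omega)\propto x^{\#\text{edges}}\,n^{\#\text{cycles}}.$$

A *marked domain* $(\Omega,a,b)$ has in addition two distinct prime ends $a,b$, located at vertices and joined by at least one simple lattice path in $\Omega$. A configuration now consists of such a path $\gamma$, the *interface*, together with cycles disjoint from it and from each other. The weight is given by the same formula. We write $\rho_\Omega(w)=\operatorname{dist}(w,\partial\Omega)$, omitting the subscript when possible.

### 1.2. Metrics on curves and loop collections

The *uniform distance* between two curves is the infimum over parametrizations of their supremum distance. Loops are taken unrooted and unoriented. Two loop collections are within distance $s$ if there is a partial matching in which matched loops are within uniform distance $s$ and unmatched loops have diameter at most $2s$. This gives the topology of [4]. A collection is *locally finite* if for each $s>0$ it has finitely many loops of diameter greater than $s$.

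A loop *surrounds* the points about which it has nonzero winding number. By $\mathrm{CLE}_\kappa$ in an open set with simply connected components we mean independent non-nested ensembles in the components. Its loops are called *outermost*. Nested $\mathrm{CLE}_\kappa$ is obtained by repeating the construction in the set surrounded by each loop.

### 1.3. Main result

**Definition 1.2.** The model satisfies $\mathrm H(\kappa)$ if the following holds. Let $(\Omega_j,a_j,b_j)$ be marked domains of mesh $1$. Let $\varphi_j:\Omega_j\to\mathbb D$ be conformal maps sending $a_j,b_j$ to $-1,1$, with $\rho_{\Omega_j}(\varphi_j^{-1}(0))\to\infty$. Then $\varphi_j(\gamma_j)$ converges in law, in the uniform metric, to $\mathrm{SLE}_\kappa$ in $\mathbb D$ from $-1$ to $1$.

This is more than convergence in each fixed smooth domain, since the error must depend only on the inradius in lattice units. Martingale arguments need such uniformity, because they are applied in the slit domains made by the curve. The driving function estimates of [15, 23] are of this kind.

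Call a bounded open set *regular* if its components are simply connected and have locally connected boundaries, and only finitely many of them have diameter greater than any given $s>0$. Theorem 1.1 is a special case of the following.

**Theorem 1.3.** *Assume $\mathrm H(\kappa)$ for some $\kappa\in(8/3,8)$. Let $D$ be regular. Let $\Omega_j$ be uniformly bounded lattice domains of mesh $\delta_j\to0$ such that $\mathbb C\setminus\Omega_j\to\mathbb C\setminus D$ in the Hausdorff metric. Then $\mathbb P_{\Omega_j}$ converges weakly to the law of nested $\mathrm{CLE}_\kappa$ in $D$.*

The criterion of Sheffield and Sun [25] allows the hypothesis to be phrased in terms of driving functions.

**Corollary 1.4.** *Let $\kappa\in(8/3,8)$. The conclusion of Theorem 1.3 holds under either of the following assumptions, made for all sequences as in Definition 1.2.*

(a) *$\kappa\le4$, and the chordal driving functions of $\varphi_j(\gamma_j)$ converge in law, locally uniformly, to $\sqrt\kappa$ times a Brownian motion.*

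(b) *For almost every $w\in\mathbb D$, the radial driving functions of $\varphi_j(\gamma_j)$ seen from $w$ converge in law to that of chordal $\mathrm{SLE}_\kappa$, uniformly and together with their lifetimes.*

### 1.4. Outline of argument

*Step 1: Long arcs are visible.* From $\mathrm H(\kappa)$ and finite energy we get a boundary hitting estimate of the type assumed in [1, 12]. It keeps the interface out of deep fjords (compare [11]). We deduce that every long arc of an outermost loop has substantial harmonic measure from a point well inside that loop. The technique of controlling a curve by harmonic measure from a dense set of interior points, and the use of non-double times for this purpose, are due to Sheffield and Sun [25].

*Step 2: Small loops are negligible.* We explore toward a point $z$, always starting from the nearest boundary vertex. The conformal size of the next loop has a tail exponent close to $8/\kappa-1$. This is less than $2$ exactly when $\kappa>8/3$, so capacity is dominated by large loops.

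*Step 3: Coupling.* Once a loop has reached a small macroscopic size, its remainder is close to SLE. We explore a CLE from the same boundary locations and match these remainders. Moving the starting point of a CLE exploration and discarding its small loops are ideas from [26, 28].

*Step 4: Uniform convergence.* The coupled loops agree on whatever can be seen from finitely many points. By Step 1, little is unseen.

## 2. Preliminaries

Constants $c,C$ are positive and may change from line to line. They depend only on $n,x,\kappa$ unless otherwise indicated.

### 2.1. Conformal maps

We freely use the Koebe, Harnack and Beurling estimates and the Carathéodory kernel theorem [14, 21]. The hyperbolic density of a simply connected domain lies between $1/(2\rho)$ and $2/\rho$. We need two further facts.

**(G1)** If a boundary arc has harmonic measure at least $\alpha$ from $w$, then some hyperbolic geodesic from $w$ to this arc has Euclidean length at most $C(\alpha)\rho(w)$ [21, Corollary 4.18].

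**(G2)** The diameter of a hyperbolic geodesic is at most an absolute constant times that of any curve in the domain with the same endpoints [21, Theorem 4.20].

Call a univalent map $G:\mathbb D\to\mathbb D$ *normalized* if $G(0)=0$ and $G'(0)>0$. Its capacity $\operatorname{cap}G=-\log G'(0)$ is additive under composition. By the Schwarz lemma, $G(u)=u\exp(-P(u)\operatorname{cap}G)$ with $\operatorname{Re}P>0$ and $P(0)=1$. Hence, for $|u|\le r<1$ and real $\chi$,
$$|G(u)-u|\le C_r\operatorname{cap}G,\qquad |e^{i\chi}G(e^{-i\chi}u)-G(u)|\le C_r|\chi|\min(\operatorname{cap}G,1).\tag{2.1}$$
If $\mathbb D\setminus G(\mathbb D)$ lies within distance $s\le1/2$ of a point of $\partial\mathbb D$, then
$$\operatorname{cap}G\le Cs^2.\tag{2.2}$$

### 2.2. SLE and CLE

Put $\beta=8/\kappa-1\in(0,2)$. Chordal $\mathrm{SLE}_\kappa$, denoted $\eta$, is reversible [16, 30]. A point lies *on the side of* a boundary arc if it is surrounded by the loop formed by $\eta$ and that arc.

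**(S1)** In $\mathbb H$ with endpoints $\pm1$, the probability that $\eta$ meets $\{|u|\le r\}$ is comparable to $r^\beta$ for $r\le1/2$. By inversion, the same holds for $\{|u|\ge1/r\}$ [2].

**(S2)** If one of the two boundary arcs has harmonic measure $h$ from $w$, then $w$ lies on its side with probability comparable to $h^\beta$ [22].

**(S3)** Almost surely, the times at which $\eta$ is at an interior point that it visits only once are dense [25, Section 4.2 and Lemma 6.1]. Every point of $\eta$ is a limit of points on either side. For $\kappa>4$, this last statement holds because $\eta$ swallows points on both sides immediately after each rational time.

We use the following properties of $\mathrm{CLE}_\kappa$ in $\mathbb D$.

**(C1)** It is a conformally invariant, locally finite collection of continuous loops. Almost surely, a given interior point is surrounded by a loop and a given boundary point lies on no loop [16, 17, 24, 26].

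**(C2)** Condition on the loops meeting a deterministic closed crosscut. Remove the closure of the union of the crosscut, these loops and the sets they surround. The other loops form a $\mathrm{CLE}_\kappa$ in what remains. See [26] for $\kappa\le4$ and [9, Section 3.1] for $\kappa>4$.

**(C3)** The ensemble can be explored by radial $\mathrm{SLE}_\kappa(\kappa-6)$ from any boundary point toward $0$, in the symmetric version if $\kappa\le4$. Let $G_t$ be the normalized map onto the unexplored component of $0$, with $\operatorname{cap}G_t=t$. The driving point and the force point move continuously and bound an arc of $\partial\mathbb D$, the *inner arc*. Its length starts at $0$, is instantaneously reflected there, and otherwise satisfies
$$d\theta_t=\sqrt\kappa\,dB_t+\tfrac{\kappa-4}{2}\cot(\theta_t/2)\,dt.$$
The loop surrounding $0$ corresponds to the first excursion of $\theta$ that reaches $2\pi$. At an earlier stopping time $\sigma$ with $\theta_\sigma>0$, an initial arc of some loop has been traced. The rest of this loop is $G_\sigma(\eta)$, where $\eta$ is conditionally a chordal $\mathrm{SLE}_\kappa$ between the ends of the inner arc. The loop surrounds the image of the side of the inner arc. Given also $\eta$, the image of the other side carries a $\mathrm{CLE}_\kappa$. See [24, 26, 28] and the account in [18, Section 2].

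We record two consequences. Near $0$, the drift of $\theta^2$ tends to $3\kappa-8>0$. Thus, for small $\varepsilon$,
$$\mathbb E\inf\{t:\theta_t=\varepsilon\}\le C\varepsilon^2.\tag{2.3}$$
Next, apply (C3) at rational times decreasing to the start of a loop. The initial arc shrinks to a point, so (S3) holds along the whole loop. The Beurling estimate then gives:

**(C4)** Almost surely, every nontrivial arc of every loop has harmonic measure greater than $1/4$ from an open set of points surrounded by that loop.

### 2.3. Markov property and finite energy

Until the end of Section 4 the mesh is $1$. The weights are multiplicative. Hence, given an initial segment of the interface, the remainder is the interface of the slit domain.

We discover loops by *probing*. Take an edge from a boundary vertex to a vertex $v\in\Omega$. No loop uses this edge. Reveal whether $v$ lies on a loop, and if so trace the loop, which is necessarily outermost. Once the first edge of the loop has been traced, the remainder is the interface of the slit domain, running from the tip back to $v$. The side of the traced path facing the interior of the loop is called the *inner arc*.

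After a probe, remove the edge, the loop and its interior. This leaves a lattice domain $\Omega'$ in which the conditional law is $\mathbb P_{\Omega'}$. The interior of the loop carries an independent copy of the model. Repeated probing finds every outermost loop.

**Lemma 2.1.** *In any domain, marked or not, let $\omega_0$ be a configuration and $E$ a set of edges. The random configuration agrees with $\omega_0$ on $E$ with probability at least $c^{|E|}$.*

*Proof.* Two configurations differ, modulo $2$, by a union of cycles. Since $\Omega$ is simply connected, each such cycle is a sum of hexagons whose addition preserves the set of configurations. Adding one hexagon changes the weight by a bounded factor. The restrictions of these hexagons to $E$ are spanned by some $m\le|E|$ of them. Adding a suitable subset of those $m$ makes any configuration agree with $\omega_0$ on $E$. This map is at most $2^m$-to-one and changes weights by a factor of at most $C^m$. ∎

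An edge with both ends in $\Omega$ is at distance at least $1$ from $\partial\Omega$, so its hyperbolic length is at most $2$. The first and last edges of an interface leave the boundary at an angle of at least $2\pi/3$. From each of their points, both boundary arcs have harmonic measure at least an absolute constant.

## 3. Consequences of interface convergence

From now on we assume $\mathrm H(\kappa)$.

### 3.1. Hitting probabilities near the boundary

Let $\mathbb D^+=\mathbb D\cap\mathbb H$. A *chart* of a marked domain is a univalent map $f:\mathbb D^+\to\Omega$ that sends $(-1,1)$ to an arc of prime ends containing neither $a$ nor $b$.

**Lemma 3.1.** *There is $\Delta\in(0,1]$ such that, for every marked domain and every chart,*
$$\mathbb P[\gamma\cap f(r\mathbb D^+)\ne\emptyset]\le Cr^\Delta,\qquad 0<r\le1.$$

*Proof.* Let $g:\Omega\to\mathbb H$ be conformal with $g(\{a,b\})=\{\pm1\}$ and $g(f(0))=0$. By reflection and the Schwarz lemma, $|g\circ f(u)|\le C|u|$ for $|u|\le1/2$. We first find a fixed $r_*>0$ such that
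$$\mathbb P[g(\gamma)\cap r_*\mathbb D^+=\emptyset]\ge c.\tag{3.1}$$
If $r_*$ is small, (S1) and $\mathrm H(\kappa)$ give $N_0$ such that (3.1) holds whenever $\rho(g^{-1}(i))\ge N_0$.

Suppose instead that $\rho(g^{-1}(i))<N_0$. Call the arc not containing $f(0)$ the *far arc*. Let $\gamma_*$ be a lattice path from $a$ to $b$ that minimizes the area on the side of the far arc. Every hexagon bordering $\gamma_*$ on that side has a vertex on $\partial\Omega$, since otherwise adding it modulo $2$ would produce a path with smaller area. This vertex belongs to the closed far arc, so it is incident to a boundary edge of that arc. The far arc therefore has harmonic measure at least an absolute constant from every point of $\gamma_*$. For small $r_*$, it follows that $g(\gamma_*)$ avoids $\{|u|\le2r_*\}$.

By (G1) and Koebe's theorem, we can join $ir_*$ by geodesics to $[-2r_*,-r_*]$ and to $[r_*,2r_*]$ so that their preimages have length at most $C(r_*)N_0$. These geodesics lie in $\{r_*\le|u|\le2r_*\}$ and separate $r_*\mathbb D^+$ from $\pm1$. Their preimages meet a bounded number of edges, none of which belongs to $\gamma_*$. By Lemma 2.1, all these edges are absent with probability bounded below. This proves (3.1).

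Now let $s\le1/2$ and stop $\gamma$ at its first vertex in $f(s\mathbb D^+)$. By the remarks after Lemma 2.1 and Koebe's theorem, there is an absolute $\lambda>0$ such that $\gamma$ cannot meet $f(\lambda s\mathbb D^+)$ up to this time, or at all if there is no such vertex. Thus $u\mapsto f(\lambda su)$ is a chart of the slit domain. Applying (3.1) there shows that reducing $s$ by a fixed factor multiplies the hitting probability by at most $1-c$. Iteration gives the lemma. ∎

### 3.2. Visibility of arcs

**Lemma 3.2.** *Given $L\ge1$ and $\tau>0$, there are $c,N>0$ with the following property. Suppose that the hyperbolic geodesic from $a$ to $b$ has diameter at most $s$, where $s\ge N$. Then with probability at least $1-\tau$, for every arc $I\subset B(a,Ls)$ of $\gamma$ with $\operatorname{diam}I\ge16s$ and for each component $V$ of $\Omega\setminus\gamma$, there is $w\in V$ with $\rho_V(w)\ge cs$ from which $I$ has harmonic measure at least $1/2$.*

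*Proof.* Rescale so that $s=1$. Let $\psi$ map the strip $\Sigma=\{|\operatorname{Im}y|<1\}$ onto $\Omega$, sending its ends to $a$ and $b$. Put $h(y)=\operatorname{dist}(y,\partial\Sigma)$.

*Excluding deep fjords.* Call $y$ *heavy* if $|\psi(y)-a|\le L+1$ and $\rho(\psi(y))>h(y)^{\Delta/4}$. Take a maximal $2^{-k}$-separated set of heavy points with $2^{-k-1}<h\le2^{-k}$. By Koebe's theorem, their images are centers of disjoint discs of radius $c2^{-k\Delta/4}$. There are therefore at most $C_L2^{k\Delta/2}$ of them.

Apply Lemma 3.1 to the half-discs of radius $3\cdot2^{-k}$ about the nearest points of $\partial\Sigma$, and sum over $k$. For small $\zeta$, outside an event of probability $C_L\zeta^{\Delta/2}$, no point of $\psi^{-1}(\gamma)$ lies vertically between a heavy point with $h\le\zeta$ and the nearer side of $\Sigma$. Choose $\zeta$ to make this probability at most $\tau/2$, and work outside the exceptional event.

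Let $\hat y$ be the point of $\{h\ge\zeta\}$ nearest to $y$. Suppose that $\psi(y)\in\gamma\cap B(a,L)$. Along the segment from $y$ to $\hat y$ we have $|\psi'|\le Ch^{\Delta/4-1}$, as long as the image stays in $B(a,L+1)$. Taking $\zeta$ small enough and integrating, we see that it does stay there, and that
$$|\psi(y)-\psi(\hat y)|\le C\zeta^{\Delta/4}<1.\tag{3.2}$$

*Reduction to boundedly many windows.* On $\{h\ge\zeta\}$ we have $|\psi'(y)|\le C_\zeta\,\rho(\psi(m))$, where $m$ is an integer nearest to $\operatorname{Re}y$. Also $\rho(\psi(m))\le|\psi(m)-a|\le1$. Let $Z$ be the set of integers $m$ with $\rho(\psi(m))\ge\lambda$, where $\lambda=1/(2C_\zeta)$. Packing disjoint discs gives $|Z|\le C\lambda^{-2}$.

By (3.2), if $\psi(y)\in\gamma\cap B(a,L)$ and $m\notin Z$, then $|\psi(y)-a|\le3$. An arc $I$ as in the statement contains a subarc outside $\overline B(a,3)$ whose endpoints $\psi(y),\psi(y')$ are at distance $3$. Then $|\psi(\hat y)-\psi(\hat y')|\ge1$, and so $|y-y'|\ge d:=\min(1,1/C_\zeta)$. Consequently $\psi^{-1}(I)$ contains an arc $J$ of diameter $d$ in $\{|\operatorname{Re}y-m|\le2\}$ for some $m\in Z$.

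*One window.* We claim that, given $\tau'>0$, there is $c'>0$ such that the following holds for each $m\in Z$ when $N$ is large. With probability at least $1-\tau'$, every such $J$ has harmonic measure at least $1/2$ from a point on each side of the curve, where this point lies in $\{|\operatorname{Re}y-m|\le3\}$ at distance at least $c'$ from the curve and from $\partial\Sigma$. A union bound over $Z$ and Koebe's theorem then finish the proof.

It suffices to check the claim along any sequence with $N\to\infty$. By $\mathrm H(\kappa)$ and Skorohod's theorem, we may assume that the parametrized curves $\psi^{-1}(\gamma)-m$ converge almost surely to $\eta$ in the compactified strip. Choose finitely many time intervals, short enough that the time interval of each $J$ eventually contains one of them.

By (S3), each chosen interval contains a time at which $\eta$ is at the center of a small closed disc in $\Sigma$ that it visits only during that interval. Pick a point on each side of $\eta$, very close to this center. Far along the sequence, these points lie on the corresponding sides of the lattice curve and stay away from it. By the Beurling estimate, Brownian motion from either point hits the curve before leaving the disc with probability at least $1/2$. Any such hit belongs to the chosen interval. This gives an almost surely positive random $c'$, and hence the claim. ∎

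### 3.3. Large loops

**Proposition 3.3.** *Let $\Omega$ be contained in a disc of radius $R$.*

(a) *The expected number $M(s)$ of outermost loops of diameter at least $s$ is at most $CR^2/s^2$.*

(b) *Given $\tau>0$, there are $c,N>0$ such that the following holds with probability at least $1-\tau$ when $R\ge N$. Every arc of diameter at least $\tau R$ of an outermost loop has harmonic measure at least $1/2$ from a point inside that loop at distance at least $cR$ from it.*

*Proof.* Find the outermost loops by probing, and pause each one when its diameter first reaches $s\ge1$. The two marked points can then be joined by a curve following the inner arc. By (G2), their geodesic has diameter at most $As$ for an absolute $A\ge1$. Put $A_1=40A$. Every arc of the finished loop of diameter at least $A_1s$ contains an arc of the remainder of diameter at least $16As$.

Let $M^\circ(r)$ be the expected number of outermost loops whose interiors contain a disc of radius $r$. The interiors are disjoint, so $M^\circ(r)\le R^2/r^2$. Apply Lemma 3.2 with $L=17$ to the remainder, run until it is at distance $16As$ from its start, and sum over probes. For every $\tau>0$ there are $c,N$ such that
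$$M(A_1s)\le\tau M(s)+M^\circ(cs),\qquad s\ge N.\tag{3.3}$$
With $\tau=1/(2A_1^2)$ this gives $(A_1s)^2M(A_1s)\le\frac12s^2M(s)+CR^2$. For $s\le A_1N$, counting vertices gives $s^2M(s)\le CR^2$. Part (a) follows by induction.

For (b), take $s=\tau R/A_1$. By (a), the expected number of pauses is at most $C\tau^{-2}$. At each pause apply Lemma 3.2, with $L$ large enough to cover $\Omega$ and with failure probability a small multiple of $\tau^3$. ∎

**Lemma 3.4.** *Let $\Omega$ be contained in a disc of radius $R$. Let $Y\subset\Omega$ be a connected set of diameter at most $\xi$ whose closure meets $\partial\Omega$. For $s\ge C\max(\xi,1)$, the probability that an outermost loop of diameter at least $s$ meets $Y$ is at most $C(R/s)^2(\xi/s)^{\Delta/2}$.*

*Proof.* Take $y\in\overline Y\cap\partial\Omega$. Probe edges with both ends outside $B(y,s/3)$ for as long as possible. Every vertex has a neighbor farther from $y$, so this finds every outermost loop with a vertex outside that disc. These include all outermost loops of diameter at least $s$.

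Pause each loop when its diameter reaches $cs$. For small $c$, the traced path and the geodesic between the marked points avoid $B(y,s/6)$. If no earlier loop has met $Y$, then $Y$ lies in the current slit domain. By the Beurling estimate, Brownian motion from any point of the geodesic reaches $Y$ before the boundary with probability at most $C(\xi/s)^{1/2}$.

In the strip coordinates of Lemma 3.2, a connected set is hit from the nearest point of the real axis with probability at least $c\min(\operatorname{diam},1)$. Hence the preimage of $Y$ lies in a boundary half-disc of radius $C(\xi/s)^{1/2}$. By Lemma 3.1, the loop meets $Y$ with conditional probability at most $C(\xi/s)^{\Delta/2}$. The expected number of pauses is at most $C(R/s)^2$ by Proposition 3.3(a). ∎

## 4. Capacity of small loops

Let $z\in\Omega$ with $\rho(z)$ large, and let $u$ be a boundary vertex nearest to $z$. Some edge $uv$ makes an angle of at most $\pi/3$ with the segment $[u,z]$. A *step toward $z$* consists of probing this edge. There is one exception. If $v$ has a second neighbor on $\partial\Omega$, then $v$ is on no loop, and we go on to probe the third edge at $v$ as part of the same step.

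Every vertex of $B(z,|u-z|)$ belongs to $\Omega$. It follows that, in either case, the hexagon directly ahead of the last probed edge has all its vertices in $\Omega$. This hexagon begins a chain of hexagons in $\Omega$ that follows $[u,z]$ at bounded distance.

Let $\phi:\Omega\to\mathbb H$ send $u$ to $0$ and $z$ to $i$. The *size* at a given moment is the maximum of $|\phi|$ over the probed edges and the part of the loop traced so far. Let $S$ be the final size, and let $p$ be the probability that the step finds a loop surrounding $z$. Fix $\nu\in(\beta,2)$.

**Lemma 4.1.** *There is $r_0>0$ such that, for all sufficiently large $\rho(z)$,*
$$\mathbb P[S\ge r]\le Cr^{-\nu}p,\qquad 0<r\le r_0.$$

*Proof.* Let $y_t$ be the point of $[u,z]$ at distance $t$ from $u$. We have $\rho(y_t)\asymp t$, while $\rho(w)\le|w-u|$ for all $w$. So the hyperbolic length of $[y_s,y_t]$ and the hyperbolic distance between its ends are both comparable to $\log(t/s)$. By stability of quasigeodesics [6, Theorem III.H.1.7], $\phi(y_t)$ stays at bounded hyperbolic distance from the imaginary axis, and
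$$c(s/t)^C\le|\phi(y_s)|/|\phi(y_t)|\le C(s/t)^c,\qquad s<t.\tag{4.1}$$

We will choose constants $c_1$, $K$ and $N$, in this order. Put $r_0=10^{-4}$ and $r_1=|\phi(y_N)|$. Then $\rho(\phi^{-1}(ir))\ge cN$ for $r_1\le r\le1$, and $r_1\to0$ as $\rho(z)\to\infty$.

For $r\ge r_1$, let $\sigma_r$ be the first time, counted in edges, at which the size is at least $r$. For large $N$ this happens after the first edge of the loop. The size at time $\sigma_r$ is at most $8r$, because edges have hyperbolic length at most $2$.

At time $\sigma_r$, let $g$ be the hydrodynamically normalized map of the slit half-plane onto $\mathbb H$. Then $|g(w)-w|\le24r$, and the image of the inner arc is an interval in $[-16r,16r]$ [14, Section 3.4]. Denote its length by $X_r$, with $X_r=0$ if the loop has closed. Set
$$q(r)=\mathbb P[\sigma_r<\infty],\qquad q_*(r)=\mathbb P[\sigma_r<\infty,\ X_r\ge c_1r].$$

*Comparing scales.* Lemma 3.1, in a chart about $\infty$, gives
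$$\mathbb P[\sigma_{100r}<\infty\mid\mathcal F_{\sigma_r}]\le C_1(X_r/r)^\Delta.\tag{4.2}$$
Suppose that $r\in[r_1,r_0]$ and $X_r\ge c_1r$. The point $\phi^{-1}(100ir)$ is at distance at least $cN$ from the boundary of the slit domain. It is also within hyperbolic distance $C(c_1)$ of the top of the geodesic between the marked points. So, if $N$ is large in terms of $c_1$ and $K$, then $\mathrm H(\kappa)$ and (S1) give
$$\mathbb P[\sigma_{r'}<\infty\mid\mathcal F_{\sigma_r}]\asymp(X_r/r')^\beta,\qquad100r\le r'\le100Kr,\tag{4.3}$$
with implied constants depending only on $\kappa$. If also $r\ge r_0/K$, then $\mathrm H(\kappa)$ and (S2) show that the loop surrounds $z$ with conditional probability at least $c(c_1,K)$.

By (4.2) at scale $Kr$, the conditional probability that $\sigma_{Kr}<\infty$ and $X_{Kr}\ge c_1Kr$ is at least
$$\mathbb P[\sigma_{100Kr}<\infty\mid\mathcal F_{\sigma_r}]-C_1c_1^\Delta\,\mathbb P[\sigma_{Kr}<\infty\mid\mathcal F_{\sigma_r}].$$
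For small $c_1$, (4.3) bounds this below by $c(c_1/K)^\beta$. For large $K\ge100$ this exceeds $K^{-\nu}$. Hence $q_*(Kr)\ge K^{-\nu}q_*(r)$. Iterating until the scale lies in $[r_0/K,r_0]$, we obtain
$$q_*(r)\le Cr^{-\nu}p,\qquad r_1\le r\le r_0.\tag{4.4}$$

*The first scale.* By Lemma 2.1, with probability at least $c(N)$ the loop is the boundary of the first $CN$ hexagons of the chain along $[u,z]$. On this event, (4.1) shows that $\sigma_{r_1}$ occurs when the path has followed one side of the chain to a distance $T\asymp N$.

Choose an absolute $A\ge2$ with $\operatorname{Im}\phi(y_{AT})\ge100r_1$. Brownian motion from $y_{AT}$ hits the inner arc with probability at least an absolute constant. Indeed, it can travel within the inscribed disc to a point near $y_{T/2}$ on the inner side, where the Beurling estimate applies. Thus $X_{r_1}\ge c_2r_1$ with $c_2$ absolute. Taking $c_1\le c_2$ gives $q_*(r_1)\ge c(N)$, and so $r_1^\nu\le Cp$ by (4.4).

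*Conclusion.* Let $Q(r)=r^\nu\,\mathbb P[S\ge r]$. The last bound gives $Q\le Cp$ on $(0,100r_1]$. By (4.2), $q(100r)\le q_*(r)+C_1c_1^\Delta q(r)$. If $C_1c_1^\Delta\le10^{-5}$, this and (4.4) give $Q(100r)\le Cp+Q(r)/10$ for $r_1\le r\le r_0$. The lemma follows by induction. ∎

While a loop is being traced, let $\theta$ be $2\pi$ times the harmonic measure of its inner arc from $z$. Let $S^\varepsilon$ be the size when $\theta$ first becomes at least $\varepsilon$, or the final size if this never happens.

**Corollary 4.2.** *There is $\alpha>0$ such that, for small $\varepsilon$ and $\rho(z)\ge N(\varepsilon)$,*
$$\mathbb E[\min(S^\varepsilon,1)^2]\le C\varepsilon^\alpha p.$$

*Proof.* Put $r=\varepsilon^{\Delta/4}$, which exceeds $r_1$ when $\rho(z)$ is large. If $S^\varepsilon>100r$, then $\theta<\varepsilon$ at time $\sigma_r$, and so $X_r\le C\varepsilon$. By (4.2) and Lemma 4.1,
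$$\mathbb E[\min(S^\varepsilon,1)^2]\le\int_0^{100r}2t\,\mathbb P[S\ge t]\,dt+Cq(r)(\varepsilon/r)^\Delta\le Cp\,(r^{2-\nu}+r^{-\nu-\Delta}\varepsilon^\Delta).$$
Since $\nu<2$ and $\Delta\le1$, both terms are positive powers of $\varepsilon$. ∎

## 5. Convergence seen from interior points

Let $W$ be a finite set. A time interval $I$ of a loop $\gamma$ is *visible from $W$* if $\gamma(I)$ has harmonic measure at least $1/4$ from some $w\in W$ surrounded by $\gamma$.

Two loops $\gamma,\tilde\gamma$ are *$(\tau,W)$-close* if they surround the same points of $W$ and admit parametrizations with the following property: every closed interval that is visible from $W$ for either loop contains a time $t$ with $|\gamma(t)-\tilde\gamma(t)|\le\tau$.

A coupling of $\mathbb P_\Omega$ with $\mathrm{CLE}_\kappa$ in an open set $U$ is a *$(\tau,W)$-coupling* if, with probability at least $1-\tau$, each $w\in W$ is surrounded in both models and its two outermost loops are $(\tau,W)$-close.

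We consider only sets $U$ with simply connected components in which the CLE loops are almost surely continuous in the plane. This property passes to the unexplored sets in (C2) and (C3). Conditional couplings are chosen measurably, which is possible by measurable selection [5, Section 7.7].

**Proposition 5.1.** *Let $\Omega_j$ and $U_j$ be uniformly bounded, with $\delta_j\to0$. Suppose that, for each $w\in W$, both $\Omega_j$ and the component of $U_j$ containing $w$ converge in the Carathéodory sense from $w$ to the same domain $D^w$. Then, for every $\tau>0$, a $(\tau,W)$-coupling exists for all large $j$.*

*Proof.* We use induction on $|W|$, the empty set being trivial. Any two of the domains $D^w$ are equal or disjoint.

**Case 1: The domains $D^w$ are not all equal.** Suppose that $D^w\ne D^{w'}$. The hyperbolic distance from $w$ to $w'$ in $\Omega_j$ tends to infinity. Since the area is bounded, the geodesic between them contains a point at which $\rho\to0$. Applying (G1) on both sides of the geodesic at this point gives a crosscut, of length tending to zero, that separates $w$ from $w'$.

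Probe the edges of the closed hexagons meeting the crosscut until none of their vertices is unexplored. Then delete what remains of these hexagons. By Lemma 3.4, the largest diameter of a discovered loop tends to zero in probability. The remaining lattice domains carry independent configurations, and $w,w'$ lie in different ones. The removed set shrinks to a boundary point, so the Carathéodory limits from all points of $W$ are unchanged.

If $w,w'$ lie in the same component of $U_j$, choose a short crosscut there in the same way and apply (C2). In disc coordinates centered at any point of $W$ in this component, the diameter of the crosscut tends to zero. By (C1), so does the largest diameter of a loop meeting it, in probability. Again the limits are unchanged.

Repeat this for each such pair in turn. With probability tending to one, $W$ is now divided into the same proper subsets in both models, and different subsets lie in different domains. Apply the induction hypothesis to each subset and take the product coupling.

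**Case 2: The domains $D^w$ are all equal.** Fix $z\in W$. By (C1) and Koebe's theorem, there is $\lambda>0$ such that, for large $j$, with probability at least $1-\tau$,
$$\text{each disc }B(w,\lambda),\ w\in W,\text{ is surrounded by a CLE loop in }U_j.\tag{5.1}$$
Measure Carathéodory distance by a metric for locally uniform convergence of normalized Riemann maps. There are $\Lambda<\infty$ and $\xi>0$ with the following property.

$(*)$ *Let $\Omega,U$ lie in our bounded region, with mesh at most $\xi$, and let $W'\subset W$. Suppose that the two domains of each $w\in W'$ contain $B(w,\lambda/2)$ and are $\xi$-close from $w$. Suppose also that either $W'\ne W$, or some point of $W$ is at hyperbolic distance greater than $\Lambda$ from $z$ in $U$. Then a $(\tau,W')$-coupling exists.*

Here points in different components are at infinite distance. If $(*)$ failed, a convergent subsequence of counterexamples with $\xi\to0$ and $\Lambda\to\infty$ would contradict the induction hypothesis or Case 1. Enlarge $\Lambda$ so that it exceeds the initial distances from $z$ for all large $j$.

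*The rounds.* Fix a small $\varepsilon>0$. In each model, identify the unexplored domain of $z$ with $\mathbb D$ by the Riemann map that sends $0$ to $z$ with positive derivative. Round $k$ has three parts.

1. In the lattice model, take steps toward $z$ until $\theta\ge\varepsilon$ for the loop being traced. Let $A_k$ be the normalized map onto the resulting slit domain. In the new coordinates, let $e^{i\alpha_k}$ be the midpoint of the inner arc.

2. In the CLE, run the exploration (C3) from $e^{i\alpha_k}$ until $\theta=\varepsilon$. Let $\tilde A_k$ be the resulting normalized map. Let $e^{i(\alpha_k+\chi_k)}$, with $|\chi_k|\le\pi$, be the midpoint of its inner arc.

3. Complete the two loops by curves $\eta_k$ and $\tilde\eta_k$ in the new coordinates. Couple these so that $\eta_k$ is close to $e^{-i\chi_k}\tilde\eta_k$, as explained below. Let $G_k$ and $\tilde G_k$ be the normalized maps onto the complementary components containing $0$.

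Stop at the first round $T$ in which the CLE loop surrounds a point of $W$, or after which some point of $W$ is at hyperbolic distance greater than $\Lambda$ from $z$ in the unexplored set of the CLE. By (S2), each round surrounds $z$ with conditional probability at least $c\varepsilon^\beta$. Therefore
$$\mathbb ET\le C\varepsilon^{-\beta}.\tag{5.2}$$
Abandon the construction if the lattice exploration comes within $\sqrt{\delta_j}$ of $z$, or surrounds $z$ before round $T$. In that event, complete the two configurations independently.

Before abandonment, the Beurling estimate shows that the increments of the lattice $\theta$ tend to zero as $j\to\infty$. So the inner arc in part 3 has length tending to $\varepsilon$. By $\mathrm H(\kappa)$ and reversibility, we can make the uniform distance in part 3 tend to zero in probability as $j\to\infty$, for fixed $\varepsilon$. Below, all limits are in probability, with $j\to\infty$ first and then $\varepsilon\to0$.

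*The accumulated error.* At most one lattice step finds a loop surrounding $z$. Hence the conditional probabilities $p$ of the steps have expected sum at most $1$. By Corollary 4.2, the expected sum of $\min(S^\varepsilon,1)^2$ over all steps is at most $C\varepsilon^\alpha$. By (2.2), the total capacity accumulated in part 1 of the rounds tends to zero.

For fixed $\varepsilon$, the number of rounds and the capacities of the $\tilde G_k$ are tight. Together with the coupling in part 3, this keeps the conformal radius of $z$ bounded below in probability, and puts $0$ on corresponding sides of $\eta_k$ and $\tilde\eta_k$. So the probability of abandonment tends to zero.

By (2.3), $\mathbb E\operatorname{cap}\tilde A_k\le C\varepsilon^2$. By continuity of the exploration, $\mathbb E|\chi_k|\to0$. The variable $\chi_k$ is independent of $\operatorname{diam}\tilde\eta_k$. By (S1) and $\beta<2$,
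$$\mathbb E(\operatorname{diam}\tilde\eta_k)^2\le C\int_0^2r\min(1,(\varepsilon/r)^\beta)\,dr\le C\varepsilon^\beta.$$
These statements also hold conditionally on the earlier rounds. Combining them with (5.2) gives
$$\sum_{k\le T}\Big(\operatorname{cap}A_k+\operatorname{cap}\tilde A_k+|\chi_k|(\operatorname{diam}\tilde\eta_k)^2\Big)\longrightarrow0.\tag{5.3}$$

Let $f_j,\tilde f_j$ be the initial Riemann maps, and put
$$F=f_j\circ A_1\circ G_1\circ\cdots\circ G_{T-1}\circ A_T,\qquad \tilde F=\tilde f_j\circ\tilde A_1\circ\tilde G_1\circ\cdots\circ\tilde G_{T-1}\circ\tilde A_T.$$
Normalized maps send each disc $r\mathbb D$ into itself and contract the hyperbolic metric. If we replace the factors one at a time, the hyperbolic errors on $r\mathbb D$ therefore add. By (2.1) and (2.2), their sum is at most $C_r$ times the sum in (5.3), plus the errors from part 3. The latter vanish as $j\to\infty$, by the kernel theorem and (5.2). Hence
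$$F-\tilde F\longrightarrow0\quad\text{locally uniformly in }\mathbb D.\tag{5.4}$$

*The remaining domains.* Work on the event (5.1). Then $\tilde F(\mathbb D)\supset B(z,\lambda)$, so $\tilde F$ lies in a fixed compact family of univalent maps. Since $\tilde A_T$ tends to the identity, the points $u_w=\tilde F^{-1}(w)$ are, with probability tending to one, within hyperbolic distance $\Lambda+1$ of $0$. By (5.4) and Rouché's theorem, $F^{-1}(w)$ exists and $F^{-1}(w)-u_w\to0$. By (5.1), each $u_w$ is at distance at least $c(\lambda,\Lambda)$ from $\tilde\eta_T$.

By (5.3), $\min(|\chi_T|,\operatorname{diam}\tilde\eta_T)\to0$. So the two final curves are either uniformly close or both small. In both cases, the Hausdorff distance between $\eta_T\cup\partial\mathbb D$ and $\tilde\eta_T\cup\partial\mathbb D$ tends to zero. Also, with probability tending to one, the two final loops surround the same points of $W$.

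Let $W'$ be the set of points they do not surround. By the kernel theorem and (5.4), the Carathéodory distance between the two unexplored domains of each $w\in W'$ tends to zero. By the definition of $T$, we can use $(*)$ to couple the loops around $W'$. These loops surround no point of $W\setminus W'$.

*The final loops.* It remains to show that the final loops $\gamma,\tilde\gamma$ are close when $W'\ne W$. In this case $\operatorname{diam}\tilde\eta_T$ is bounded below, so the uniform distance between $\eta_T$ and $\tilde\eta_T$ tends to zero. Parametrize the loops accordingly, tracing their initial arcs during a common time interval.

Choose $d>0$ so small that any three sets of diameter at most $2d$, within $2d$ of $\partial\mathbb D$, are hit with total probability less than $1/4$ by Brownian motion started within hyperbolic distance $\Lambda+2$ of $0$ and stopped on $\partial\mathbb D$.

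Let $r,\varepsilon\ll d$. An arc of $\tilde\eta_k$ of diameter at least $d$ in $\{|u|>1-r\}$ must pass within $r$ of one of $C/d$ prescribed boundary points, each at distance at least $d/20$ from the inner arc. By (S1), this has conditional probability at most $C_d(\varepsilon r)^\beta$. By (5.2), it occurs in some round with probability at most $C_dr^\beta$. Fix $r$ to make this less than $\tau$, and exclude this event.

By (5.4), with probability tending to one we have $|\gamma(t)-\tilde\gamma(t)|\le\tau$ whenever $|\tilde\eta_T(t)|\le1-r$. Consider a time interval containing no such $t$. For either loop, it consists of at most two arcs, of diameter at most $2d$ and near $\partial\mathbb D$ in disc coordinates, together with some of the initial arc. Brownian motion inside the loop can first hit the initial arc only through the inner arc, because the completing curve meets $\partial\mathbb D$ in a null set. By the choice of $d$, the interval is not visible from $W$. The two loops are therefore $(\tau,W)$-close.

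For small $\varepsilon$ and large $j$, the total failure probability is at most $4\tau$. Since $\tau$ is arbitrary, the proposition follows. ∎

## 6. Uniform convergence

*Proof of Theorem 1.3.* We first treat the outermost loops. Since $D$ is regular, its CLE is a locally finite collection of continuous loops.

Fix $s>0$. By Proposition 3.3(b), there is $\lambda>0$ such that the following holds for large $j$ with probability at least $1-s$. Every arc of diameter at least $s$ of an outermost lattice loop has harmonic measure at least $1/2$ from an interior point at distance at least $\lambda$ from that loop. Such points lie in the compact set $\{w:\operatorname{dist}(w,\mathbb C\setminus D)\ge\lambda/2\}$. Let $W$ be a finite $\lambda/10$-net of this set. By Harnack's inequality, all these arcs are visible from $W$.

The CLE loops of diameter at least $s$ can be divided into finitely many arcs of diameter less than $s/3$. Every arc of diameter at least $s$ contains one of these. By (C4), we can enlarge the deterministic finite set $W$ so that, with probability at least $1-s$, all CLE arcs of diameter at least $s$ are visible from $W$ as well.

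Take an $(s,W)$-coupling from Proposition 5.1, with $U_j=D$, and match the loops surrounding points of $W$. With probability at least $1-3s$, the matched loops are $(s,W)$-close and both visibility statements hold. In particular, all unmatched loops have diameter less than $s$.

For a matched pair and a time $t$, grow an interval about $t$ until one of its two images has diameter $s$, or until it is the whole circle. This interval is visible, so it contains a time at which the loops are within $s$ of each other. Hence $|\gamma(t)-\tilde\gamma(t)|\le3s$. Thus the outermost loops converge in law.

Next, suppose that the first $k$ generations of loops converge jointly in law. By Skorohod's theorem we may assume that they converge almost surely. If $\gamma_j\to\tilde\gamma$ are loops of generation $k$, then the complement of the interior of $\gamma_j$ converges in the Hausdorff metric to the complement of the set surrounded by $\tilde\gamma$. That set is regular, since its components are complementary components of a locally connected continuum [29, Chapter VI].

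The interiors carry conditionally independent configurations. Apply the outermost case inside the finitely many loops of diameter greater than $s$; the other loops contain only smaller ones. Letting $s\to0$ gives joint convergence of $k+1$ generations.

Finally, we show that deep generations have no large loops. Fix $s>0$, and let $N_k$ be the expected number of lattice loops of generation $k$ with diameter at least $s$. Use (3.3) with a small $\tau$, together with Proposition 3.3(a). For some $c=c(s)$ and all large $j$, every lattice domain in our bounded region satisfies $M(s)\le\frac12+M^\circ(cs)$. Applying this inside each large loop of generation $k$ gives
$$N_{k+1}\le\tfrac12N_k+N_{k+1}^\circ,$$
where $N_k^\circ$ is the expected number of loops of generation $k$ whose interiors contain a disc of radius $cs$.

Each such loop surrounds $B(w,cs/2)$ for some $w$ in a fixed finite net. In nested CLE, the logarithmic conformal radius seen from $w$ decreases by i.i.d. positive amounts from one generation to the next. Convergence of each generation therefore gives $\lim_k\limsup_jN_k^\circ=0$. Since $N_1$ is bounded, it follows that $\lim_k\limsup_jN_k=0$.

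So, for large $k$, with high probability all loops of generation at least $k$ have diameter at most $s$, both in the lattice model and in its limit. Together with convergence of the first $k$ generations, this proves the theorem. ∎

*Proof of Corollary 1.4.* Sheffield and Sun show that simple chordal curves converge in law to $\mathrm{SLE}_\kappa$ in the uniform metric if the curves and their reversals both satisfy (a), or both satisfy (b) on a countable dense set of points [25, Corollaries 1.8 and 1.6]. The reversal of the interface of $(\Omega_j,a_j,b_j)$ is the interface of $(\Omega_j,b_j,a_j)$, so either assumption covers both directions. Hence $\mathrm H(\kappa)$ holds, and Theorem 1.3 applies. ∎
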